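\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\title{Tight Quantum Bounds for $k$-Distinctness\\ at Every Depth and Every Success Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine, up to a constant factor, the largest probability with which a quantum algorithm can find $k$ equal elements in $T$ rounds of $p$ parallel queries.
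The result holds for all $T$ and $p$, and for every prescribed pattern of bounded multiplicities in the input string.
The lower bound is based on coherent averaging of the states of the algorithm.
The upper bound is a new algorithm that runs an independent adiabatic walk for each symbol.

In particular, $k$-Distinctness takes $\Theta\bigl((n/p)^{\frac34-\frac1{4(2^k-1)}}\bigr)$ rounds, which extends the tight bound of Belovs~\cite{Bel26} from $p=1$ to every $p$.
We also obtain the complete trade-off between the number of queries and the success probability, an open problem from the same paper.
\end{abstract}

\section{Introduction}

A \emph{$k$-collision} in a string $x\in\Z_q^n$ is a set of $k$ positions that hold the same symbol.
The $k$-Distinctness problem is to find a $k$-collision or, in the decision version, to tell whether one exists.
Throughout the paper, $k\ge2$ is a constant, and
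\[
\alpha=\frac34-\frac1{4(2^k-1)}=\frac{3-2^{2-k}}{4-2^{2-k}}.
\]

For $k=2$, the quantum query complexity is $\Theta(n^{2/3})$, by the lower bound of Aaronson and Shi~\cite{AS04} and the quantum walk of Ambainis~\cite{Amb07}.
For general $k$, Belovs~\cite{Bel12} gave an $\OO(n^\alpha)$-query algorithm in 2012, and Jeffery and Zur~\cite{JZ23} later gave a time-efficient one.
Lower bounds from the polynomial method~\cite{BKT18,MTZ20} left a polynomial gap.
Belovs~\cite{Bel26} closed it in 2026 by proving an $\Omega(n^\alpha)$ bound for alphabets of size $\Omega(n^2)$.

Two of the questions raised in~\cite{Bel26} have been addressed since.
Ambainis, Kokainis, and Vihrovs~\cite{AKV26} found an elementary proof, based on finite differences, that works for alphabets of size $n$.
Peng, Hou, and Dong~\cite{PHD26} determined the complexity of finding a $k$-collision when the multiplicities of the symbols are bounded and prescribed in advance.
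These tight bounds concern sequential algorithms with constant success probability, and much less is known without either of these conventions.

In the parallel model, the algorithm makes $p$ queries at once, and we count the rounds.
Zalka~\cite{Zal99} showed that search takes $\Theta(\sqrt{n/p})$ rounds.
Jeffery, Magniez, and de Wolf~\cite{JMW17} proved the tight bounds $\Theta((n/p)^{2/3})$ for Element Distinctness and $\Theta((n/p)^{k/(k+1)})$ for $k$-Sum.
For $k$-Distinctness with $k\ge3$, their techniques place the complexity between these two values, and serialisation adds the lower bound $\Omega(n^\alpha/p)$.
To our knowledge, no tight bound was known for general $p$.

As for the success probability, Belovs~\cite{Bel26} bounded it by $\OO(1/n+T^e/n^{e-1})$ on his hard inputs, where $e=4-2^{2-k}$, and asked for the tight trade-off.
A result reported in~\cite[Section~10.33.12]{Sen26} shows that the second term is attained in a part of the range.
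For $k=3$, this part is $n^{3/7}\le T\le n^{5/7}$, up to polylogarithmic factors.

In this paper, we settle both questions.
The answer to the first one is as follows.

\begin{thm}
\label{thm:parallel}
Let $1\le p\le n$ and $q>\lceil n/(k-1)\rceil$.
The number of rounds of $p$ parallel quantum queries needed to solve $k$-Distinctness with bounded error is
\[
\Theta\Bigl((n/p)^{\frac34-\frac1{4(2^k-1)}}\Bigr),
\]
for both the decision and the search version.
\end{thm}

Our main result treats the parallelism, the success probability, and the multiplicities together.
A \emph{block} of a string is the set of all positions of one symbol that occurs in it.
The \emph{type} $\mu$ of the string is the multiset of the sizes of its blocks.
Let $|\mu|$ be the number of blocks, and $N_j$ the number of blocks of size at least $j$.
For positive integers $p$ and $T$ with $pT\le n$, put $\tau=pT/n$ and $\kappa=pT^2/n$, and define
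\begin{equation}
\label{eqn:f}
f_0=1,\qquad
f_j=\min\biggl\{f_{j-1},\;\kappa f_{j-1},\;pT\sqrt{\frac{f_{j-1}}{nN_j}}\biggr\}\quad\text{for $1\le j<k$}.
\end{equation}

\begin{thm}
\label{thm:main}
Fix $K\ge k$.
Let $\mu$ be a type with blocks of size at most $K$ and with $N_k\ge1$, and let $q\ge|\mu|+2K^2$.
The largest probability of finding a $k$-collision in a string of type $\mu$ using $T$ rounds of $p$ parallel queries is
\[
\Theta\bigl(\min\{1,\;\kappa N_kf_{k-1}\}\bigr),
\]
where the constants depend only on $K$.
One algorithm attains this probability on every string of type $\mu$, and no algorithm exceeds it on a uniformly random string of type $\mu$.
\end{thm}

The recursion is easy to solve for the hard inputs of~\cite{Bel26}, as well as for $k$-to-one strings.

\begin{cor}
\label{cor:tradeoff}
If, in addition, $N_{k-1}=\Omega(n)$, then the largest success probability is
\[
\Theta\Bigl(\min\Bigl\{1,\;N_k\cdot\min_{1\le j<k}\tau^{2-2^{1-j}}\kappa^{k-j}\Bigr\}\Bigr).
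\]
\end{cor}

Thus, the trade-off asked for in~\cite{Bel26}, where $p=N_k=1$, consists of $k-1$ power laws.
For $k=3$, it is $T^5/n^3$ up to $T=n^{1/3}$, and $T^{7/2}/n^{5/2}$ from there to $T=n^{5/7}$.
As another example, finding a 3-collision in a 3-to-one string takes $\Theta(n^{3/7}p^{-5/7})$ rounds for $p\le n^{1/4}$, and $\Theta(n^{2/5}p^{-3/5})$ rounds for $n^{1/4}\le p\le n^{2/3}$.
The sequential and the non-adaptive ends of this range were known~\cite{LZ19,PW26}.

For $p=1$ and constant success probability, Theorem~\ref{thm:main} recovers the characterisation of~\cite{PHD26}, and we claim no novelty in that case.
Their result also covers the alphabets with $|\mu|\le q<|\mu|+2K^2$, which ours does not.

Our lower bound starts from the finite differences of~\cite{AKV26} and the refined query gain bound of~\cite{Bel26}.
The new ingredient is coherent averaging, which handles missing block sizes with an error small enough for every success probability.
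Our algorithm combines adiabatic state generation~\cite{AT03} with quantum walks~\cite{Sze04,Bel13} and the Las Vegas complexity of Belovs and Yolcu~\cite{BY23}.
Its new feature is that the state is a tensor product over the blocks of the input.

\section{Overview of the Paper}

The proofs fall into three parts:
\begin{itemize}\itemsep=0pt
\item bounds on what a parallel algorithm can know about a planted block (Section~\ref{sec:knowledge});
\item their conversion into a bound on the success probability for every type (Section~\ref{sec:success});
\item the matching algorithm (Section~\ref{sec:algorithm}).
\end{itemize}
Section~\ref{sec:framework} contains the definitions shared by all three.
The present section is informal, and the proofs do not rely on it.

\subsection{The Recursion}

One can think of $f_j$ as the fraction of the $j$-collisions that the algorithm holds in memory.
If it holds a fraction $f_{j-1}$ of the $(j-1)$-collisions, about $f_{j-1}N_j$ positions extend one of them.
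In $T$ steps of Grover's search, one processor finds $T\sqrt{f_{j-1}N_j/n}$ such positions if this number exceeds 1.
Otherwise, it finds one with probability $T^2f_{j-1}N_j/n$.
Multiplying by $p$ and dividing by $N_j$ gives the last two terms of~\eqref{eqn:f}.
The first term says that a known collision has known subsets.
It is absent at the last step, where amplitude amplification acts on the content of the memory as well.

\subsection{Lower Bound}

We write a new symbol into a few random positions of a background string.
The knowledge of $j$ of these positions is measured by a finite difference of order $j$ of the state of the algorithm.
A hybrid argument gives the second term of~\eqref{eqn:f}.
To get the third one, we need that the planted positions are rarely queried.
This follows from symmetry if they form a block of a common size, but the background may have no blocks of the required size at all.

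We therefore complete the planted block to a common size by overwriting more random positions, and we average the resulting \emph{state vectors}.
The average stays close to the original state for two reasons.
First, each position is overwritten with small probability.
Second, once overwritten, it lies in a block of a common size, so it is rarely queried.
The two small factors multiply.

The same idea deals with types that have few singletons.
Planting breaks some blocks of the background, so it cannot produce such a type exactly.
We express the state on this type through averages of states on types with a few broken blocks.
A single average has error $\OO(\tau)$, which is too much for small success probabilities.
A difference of order $k$ between such averages brings the error down to $\OO(\tau^k)$.

\subsection{Algorithm}

Our algorithm gives each position a three-valued flag: idle, active, or stored.
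It keeps the symbols of the active and the stored positions in memory, and only queries the active ones.
It alternates a reflection that acts on each position separately with a reflection that acts on each symbol separately.
Hence, different blocks evolve independently, each in a space of constant dimension.

We slowly change the second reflection so that the stationary state of a block moves towards longer stored collisions.
The error of this adiabatic process has two roles.
In a block that contains a solution, it has to be below a small constant.
Summed over the remaining blocks, it bounds the number of active positions, which has to be $\OO(p)$.
These two requirements give the recursion~\eqref{eqn:f} again.

\section{Framework}
\label{sec:framework}

In this section, we fix the model and prove a few simple facts.
All implicit constants depend only on $K$, and we may assume that $n$ is large.

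\subsection{Preliminaries}

We write $[n]=\{1,\dots,n\}$.
An $m$-block is a block of size $m$, and $n_m(\mu)$ is the number of $m$-blocks in the type $\mu$.
Two types are \emph{close} if their values of $n_m$ differ by $\OO(1)$ for every $m$.
For a random vector $\phi$, we use the norm $\tn\phi=(\E\|\phi\|^2)^{1/2}$.
A subscript on $\E$ means that only the indicated variables are averaged over.

The group $S_n\times S_q$ acts on strings by permuting the positions and the symbols, and its orbits are the types.
A random object is \emph{symmetric} if its distribution is invariant under this group.
Permuting the $m$-blocks of a string together with their symbols leaves the string unchanged, which gives the following fact.

\begin{fact}
\label{fact:symmetry}
Let $(y,B)$ be a symmetric pair consisting of a string and one of its $m$-blocks.
Conditioned on its type, $y$ is uniformly random.
Conditioned on $y$, the block $B$ is uniformly random among the $m$-blocks of $y$.
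\end{fact}

\subsection{Parallel Quantum Query Algorithm}

A query maps $\ket{i,c}$ to $e^{2\pi\mathrm{i}cx_i/q}\ket{i,c}$, where $i\in[n]$ and $c\in\Z_q$.
In the Fourier basis, this adds $x_i$ to a register or subtracts it, and setting $c=0$ switches the query off.
Let $O_x$ denote $p$ such queries applied in parallel.
An algorithm with $T$ rounds starts in a fixed state $\psi_0$ and goes through the states
\[
\psi_{t+1}(x)=U_tO_x\psi_t(x),\qquad 0\le t<T,
\]
where the unitaries $U_t$ do not depend on $x$.
The output is obtained from $\psi_T(x)$ by an orthogonal measurement $\{\Pi_\rho\}$.

For $S\subseteq[n]$, let $P[S]$ project onto the basis states in which at least one of the $p$ queried positions belongs to $S$.
The following properties are checked on each basis state separately.

\begin{fact}
\label{fact:oracle}
\textup{(a)} Changing the input on a set $S$ multiplies $O_x$ by $1+\eps$, where $\eps$ is diagonal, $\|\eps\|\le2$, and $\eps=\eps P[S]$.
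The operator $\eps$ depends only on the old and the new symbols in $S$.

\textup{(b)} Let $S_1,\dots,S_r$ be random sets.
Assume that each position belongs to $S_i$ with probability at most $\delta$, even conditioned on $S_1,\dots,S_{i-1}$.
Then $\E\bigl[P[S_1]\cdots P[S_r]\bigr]\preceq(p\delta)^r$.
\end{fact}

For a family of operators $\eps_i$ as in (a), we write $\eps_I=\prod_{i\in I}\eps_i$.

\begin{lem}[Averaging]
\label{lem:averaging}
Let $P$ be a random diagonal projector with $\E P\preceq\delta$.
\begin{itemize}\itemsep=0pt
\item[\textup{(a)}] If $\phi$ is a fixed vector, then $\E\|P\phi\|^2\le\delta\|\phi\|^2$.
\item[\textup{(b)}] If $\phi$ is a random vector, possibly dependent on $P$, then $\|\E[P\phi]\|^2\le\delta\,\E\|P\phi\|^2$.
\end{itemize}
\end{lem}

\begin{proof}
The first point is immediate.
For the second one, let $P_e\in\{0,1\}$ and $\phi_e$ be the entries of $P$ and $\phi$ at a basis state $e$.
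By the Cauchy--Schwarz inequality, $|\E[P_e\phi_e]|^2\le\delta\,\E[P_e|\phi_e|^2]$.
Sum over $e$.
\end{proof}

\subsection{The Sequence $f_j$}

Since $N_j\le n$ and $\tau\le\min\{1,\kappa\}$, each term in~\eqref{eqn:f} is at least $\tau f_{j-1}$.
Therefore,
\begin{equation}
\label{eqn:ratio}
\frac pn\,f_{j-1}\le\tau f_{j-1}\le f_j\le f_{j-1}.
\end{equation}
Also, changing $T$ or the numbers $N_j$ by a constant factor changes each $f_j$ by at most a constant factor.

Let $\ell$ be the smallest $j\in[k-1]$ with $f_j=f_{j-1}$, and let $\ell=k$ if there is none.
If $\ell<k$, then $\kappa\ge1$ and $f_{\ell-1}\le p^2T^2/(nN_\ell)$.
As $N_j$ is non-increasing, the first term of~\eqref{eqn:f} remains minimal at all later steps.
So, in any case,
\begin{equation}
\label{eqn:ell}
f_{k-1}=f_{\ell-1}.
\end{equation}

Finally, let $h_j=\tau^{2-2^{1-j}}$, so that $h_0=1$ and $h_j=\tau\sqrt{h_{j-1}}\le h_{j-1}$.

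\begin{proof}[Proof of Corollary~\ref{cor:tradeoff} from Theorem~\ref{thm:main}]
We may replace $N_1,\dots,N_{k-1}$ by $n$.
Then $f_1=h_1$, and, by monotonicity, $f_{k-1}\le h_j\kappa^{k-1-j}$ for every $j<k$.
Take the largest $j<k$ such that $f_i=h_i$ for all $i\le j$.
If $j<k-1$, then $f_{j+1}=\kappa f_j<\tau\sqrt{f_j}\le f_j$.
Since the sequence is non-increasing, the second term of~\eqref{eqn:f} stays minimal from then on.
In either case, $f_{k-1}=h_j\kappa^{k-1-j}$ for this $j$.
\end{proof}

\section{Knowledge of a Planted Block}
\label{sec:knowledge}

In this section, we fix an algorithm with $T$ rounds and bound its knowledge of a planted block.
This gives the lower bound in Theorem~\ref{thm:parallel} and prepares the one in Theorem~\ref{thm:main}.

\subsection{Planting}

Fix a type $\nu$ with $|\nu|<q$, which we call the \emph{background}.
Sample a uniformly random string $x$ of type $\nu$, and a uniformly random symbol $v$ absent from $x$.
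Independently, sample distinct uniformly random positions $a_1,\dots,a_K$.
We write $a_J=\{a_i\mid i\in J\}$.
For $S\subseteq[n]$, let $x[S]$ be the string $x$ with $v$ written into all positions of $S$.

\begin{defn}[Knowledge, following~\cite{AKV26}]
For $A\subseteq[K]$ and $0\le j\le K$, let
\[
\Delta_A(t)=\sum_{J\subseteq A}(-1)^{|A\setminus J|}\psi_t(x[a_J])
\qquad\text{and}\qquad
W_j=\max_{t\le T}\tn{\Delta_{[j]}(t)}^2.
\]
\end{defn}

Thus, $W_0=1$ and $\psi_t(x[a_J])=\sum_{A\subseteq J}\Delta_A(t)$.
The distribution of $\Delta_A(t)$ depends only on $|A|$.
Suppose a vector $\phi$ is determined by $x$, $v$, and $(a_i)_{i\in A}$, and $I$ is disjoint from $A$.
Then Fact~\ref{fact:oracle}(b) and Lemma~\ref{lem:averaging}(a) give
\begin{equation}
\label{eqn:fresh}
\tn{\,\textstyle\prod_{i\in I}P[\{a_i\}]\;\phi\,}^2=\OO\bigl((p/n)^{|I|}\bigr)\,\tn\phi^2.
\end{equation}

\subsection{Query Gain}

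The first lemma says that the state is well approximated by its differences of low order.

\begin{lem}[Truncation]
\label{lem:truncation}
Let $1\le j\le s\le K$, and $\chi_t=\sum_{A\subseteq[s],\,|A|<j}\Delta_A(t)$.
Assume $(p/n)^{j-1-i}W_i=\OO(f)$ for all $i<j$.
Then, for all $t\le T$,
\[
\tn{\psi_t(x[a_{[s]}])-\chi_t}^2=\OO(\kappa f).
\]
In particular, taking $s=j$, we have $W_j=\OO(\kappa f)$.
\end{lem}

\begin{proof}
Write $O_{x[a_J]}=O_x\prod_{i\in J}(1+\eps_i)$ as in Fact~\ref{fact:oracle}(a).
For every $J\subseteq[s]$, we have
\[
\psi_{t+1}(x[a_J])=U_tO_x\sum_{I,A\subseteq J}\eps_I\Delta_A(t).
\]
By M\"obius inversion, $\Delta_H(t+1)$ is the part of this sum with $I\cup A=H$.
Hence,
\[
U_tO_{x[a_{[s]}]}\chi_t-\chi_{t+1}=U_tO_x\sum_{I,A\subseteq[s]\colon\,|A|<j\le|I\cup A|}\eps_I\Delta_A(t).
\]
In each of these $\OO(1)$ terms, $|I\setminus A|\ge j-|A|$.
By~\eqref{eqn:fresh}, its squared norm $\tn\cdot^2$ is $\OO\bigl((p/n)^{j-|A|}W_{|A|}\bigr)=\OO(pf/n)$.
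Since $\chi_0=\psi_0$, the triangle inequality over the $T$ rounds finishes the proof.
\end{proof}

\subsection{Refined Query Gain}

The next lemma improves on this when the background has many blocks of some size $m\ge j$.
It assumes nothing about the other sizes.

\begin{lem}[Refined Query Gain]
\label{lem:refined}
Let $1\le j\le m\le K$, $n'=n_m(\nu)+1$, and $\delta=pT/\sqrt{nn'}$.
Assume $f\le1$ satisfies $\delta^2=\OO(f)$ and $(p/n)^{j-1-i}W_i=\OO(f)$ for all $i<j$.
Then $W_j=\OO(\delta\sqrt f)$.
\end{lem}

\begin{proof}
We first replace the states by their coherent averages.
For $J\subseteq[j]$, let $b$ be a uniformly random set of $m-|J|$ positions outside $a_J$.
Put
\[
y=x[a_J\cup b]\qquad\text{and}\qquad\phi_J(t)=\E_b\,\psi_t(y).
\]
The set $a_J\cup b$ is an $m$-block of $y$, and the pair they form is symmetric.
The string $y$ has at least $\max\{n_m(\nu)-m,0\}+1=\Omega(n')$ blocks of size $m$.
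By Fact~\ref{fact:symmetry} and Lemma~\ref{lem:averaging}(a),
\begin{equation}
\label{eqn:typical}
\tn{P[a_J\cup b]\,\psi_t(y)}^2=\OO(p/n').
\end{equation}

The averages evolve by $\phi_J(t+1)=U_t\bigl(O_{x[a_J]}\phi_J(t)+r_J(t)\bigr)$, where
\[
r_J(t)=\E_b\bigl[(O_y-O_{x[a_J]})P[b]\,\psi_t(y)\bigr].
\]
Each position belongs to $b$ with probability $\OO(1/n)$.
So Lemma~\ref{lem:averaging}(b) and~\eqref{eqn:typical} give
\begin{equation}
\label{eqn:residual}
\tn{r_J(t)}^2=\OO\Bigl(\frac pn\cdot\frac p{n'}\Bigr)=\OO(\delta^2/T^2).
\end{equation}
Consequently, $\tn{\phi_J(t)-\psi_t(x[a_J])}=\OO(\delta)$.
The differences $\Phi_A=\sum_{J\subseteq A}(-1)^{|A\setminus J|}\phi_J$ therefore satisfy
\begin{equation}
\label{eqn:close}
\tn{\Phi_A(t)-\Delta_A(t)}=\OO(\delta).
\end{equation}

Now we bound the growth of $\Phi=\Phi_{[j]}$ in one round, omitting the argument $t$.
Write $O_{x[a_J]}=O_{x[a_{[j]}]}\prod_{i\in[j]\setminus J}(1+\eps_i)$.
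Then
\[
\sum_{J\subseteq[j]}(-1)^{j-|J|}O_{x[a_J]}\phi_J=O_{x[a_{[j]}]}(\Phi+g),
\qquad\text{where}\qquad
g=\sum_{\emptyset\ne I\subseteq[j]}(-1)^{|I|}\eps_I\Phi_{[j]\setminus I}.
\]
The vector $\Phi_A$ is determined by $x$, $v$, and $(a_i)_{i\in A}$.
Thus, by~\eqref{eqn:fresh} and~\eqref{eqn:close},
\[
\tn g^2=\OO\Bigl(\sum_{i<j}(p/n)^{j-i}(W_i+\delta^2)\Bigr)=\OO(pf/n).
\]
Moreover, $g$ lies in the image of $P=P[a_{[j]}]$, and $\Phi$ has little weight there.
Indeed, $\tn{P[\{a_i\}]\phi_J}^2=\OO(p/n')$ for all $i\in[j]$.
For $i\in J$, this follows from~\eqref{eqn:typical} by convexity, and, for $i\notin J$, from~\eqref{eqn:fresh}.
Hence, $\tn{P\Phi}^2=\OO(p/n')$, and
\[
\tn{\Phi+g}^2-\tn\Phi^2\le2\,\tn{P\Phi}\cdot\tn g+\tn g^2
=\OO\Bigl(\frac{p\sqrt f}{\sqrt{nn'}}+\frac{pf}n\Bigr)=\OO(\delta\sqrt f/T).
\]

Together with~\eqref{eqn:residual}, this shows that $u_t=\tn{\Phi(t)}$ satisfies $u_{t+1}\le\sqrt{u_t^2+\eta_1}+\eta_2$, where $\eta_1=\OO(\delta\sqrt f/T)$ and $\eta_2=\OO(\delta/T)$.
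As $u_0=0$, induction gives $u_t\le\sqrt{t\eta_1}+t\eta_2$.
By~\eqref{eqn:close}, we get $W_j=\OO(\delta\sqrt f+\delta^2)=\OO(\delta\sqrt f)$.
\end{proof}

\subsection{$k$-Distinctness}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:parallel}]
The output of a search algorithm can be checked, so it suffices to consider the decision version.
A constant number of repetitions reduces the error to $4^{-k-2}$.
We may assume $pT\le n$, as otherwise there is nothing to prove.

Let $K=k$, and let $\nu$ have $\lceil n/(k-1)\rceil$ blocks, all of size $k-1$ except possibly a smaller one.
Apply Lemma~\ref{lem:refined} for $j=1,\dots,k-1$ in turn, with $m=k-1$, $\delta=\Theta(\tau)$, and $f=h_{j-1}$.
Its assumptions hold because $h_i\ge\tau^2$ and $h_{i+1}\ge(p/n)h_i$.
This gives $W_j=\OO(h_j)$ for $j<k$.
Then Lemma~\ref{lem:truncation} yields
\[
W_k=\OO(\kappa h_{k-1})=\OO\bigl(T^{4-2^{2-k}}(p/n)^{3-2^{2-k}}\bigr).
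\]
On the other hand, $x[a_J]$ has a $k$-collision only for $J=[k]$.
Projecting onto the accepting subspace, we get $\|\Delta_{[k]}(T)\|\ge\sqrt{1-4^{-k-2}}-2^k\cdot2^{-k-2}\ge1/2$.
Hence, $T=\Omega((n/p)^\alpha)$.
\end{proof}

\section{Success Probability}
\label{sec:success}

In this section, we prove the following half of Theorem~\ref{thm:main}.
The numbers $N_j$, $f_j$, and $\ell$ always refer to the type $\mu$ from that theorem.

\begin{prp}
\label{prp:lower}
On a uniformly random string of type $\mu$, every algorithm with $T$ rounds succeeds with probability $\OO(\kappa N_kf_{k-1})$.
\end{prp}

\subsection{Anti-Concentration}

We start with the probability of finding one planted collision.

\begin{lem}
\label{lem:planted}
Assume the background $\nu$ is close to $\mu$, and $k\le s\le K$.
On the input $x[a_{[s]}]$, the algorithm outputs $a_{[k]}$ with probability $\OO(\kappa f_{k-1})$.
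\end{lem}

\begin{proof}
We first show by induction that $W_j=\OO(f_j)$ for $j<\ell$.
If this holds for all $i<j$, then, by~\eqref{eqn:ratio},
\begin{equation}
\label{eqn:hypothesis}
(p/n)^{j-1-i}W_i=\OO(f_{j-1})\qquad\text{for all $i<j$}.
\end{equation}
For $1\le j<\ell$, the number $f_j$ equals the second or the third term of~\eqref{eqn:f}.
If it is the second one, we apply Lemma~\ref{lem:truncation}.
If it is the third one, then $p^2T^2/(nN_j)\le f_{j-1}$ because $f_j\le f_{j-1}$.
Choose $m\ge j$ with $n_m(\mu)\ge N_j/K$.
Then $n_m(\nu)+1=\Omega(N_j)$, and Lemma~\ref{lem:refined} with $f=f_{j-1}$ gives $W_j=\OO(f_j)$.

Thus, \eqref{eqn:hypothesis} also holds for $j=\ell$.
By Lemma~\ref{lem:truncation}, the final state is within $\OO(\sqrt{\kappa f_{\ell-1}})$ of the sum of the vectors $\Delta_A(T)$ over $A\subseteq[s]$ with $|A|<\ell$.
Consider one such $A$.
Conditioned on $x$, $v$, and $(a_i)_{i\in A}$, the set $a_{[k]}$ takes each value with probability $\OO(n^{-|[k]\setminus A|})$, and $|[k]\setminus A|\ge\ell-|A|$.
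As the projectors $\Pi_\rho$ are mutually orthogonal,
\[
\tn{\Pi_{a_{[k]}}\Delta_A(T)}^2=\OO\bigl(n^{-(\ell-|A|)}W_{|A|}\bigr)=\OO(f_{\ell-1}/n)=\OO(\kappa f_{\ell-1}).
\]
The lemma follows from the triangle inequality and~\eqref{eqn:ell}.
\end{proof}

\subsection{Plantable Types}

For the rest of this section, fix a size $m$ with $n_m(\mu)\ge n/K^2$.
Planting typically shortens several $m$-blocks of the background by one element.
This motivates the following definition.

\begin{defn}
A type $\mu'$ is \emph{plantable} if it is close to $\mu$, has at most $|\mu|+K(K+1)$ blocks, and either $m=1$ or $n_{m-1}(\mu')>K$.
\end{defn}

\begin{lem}
\label{lem:plantable}
On a uniformly random string of a plantable type $\mu'$, the algorithm succeeds with probability $\OO(\kappa N_kf_{k-1})$.
\end{lem}

\begin{proof}
Fix $s\ge k$ with $n_s(\mu')\ge1$.
Construct $\nu$ from $\mu'$ by deleting one $s$-block and adding one element to each of $s$ blocks of size $m-1$.
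(For $m=1$, add $s$ singletons.)
Then $\nu$ is close to $\mu$, and $|\nu|<q$.

With probability $\Omega(1)$, the positions $a_1,\dots,a_s$ lie in distinct $m$-blocks of $x$.
Condition on this event.
Then $x[a_{[s]}]$ has type $\mu'$.
By Fact~\ref{fact:symmetry}, it is a uniformly random string of this type, and $a_{[k]}$ is a uniformly random $k$-subset of one of its $s$-blocks.
There are $\binom skn_s(\mu')$ such subsets.
By Lemma~\ref{lem:planted}, the algorithm outputs one of them with probability $\OO(n_s(\mu')\kappa f_{k-1})$.
It remains to note that $\sum_{s\ge k}n_s(\mu')=\OO(N_k)$.
\end{proof}

\subsection{Arbitrary Types}

If $m=1$, then $\mu$ itself is plantable, and Proposition~\ref{prp:lower} is proven.
So, assume $m\ge2$.
We will reduce to plantable types by damaging the input.

Let $y$ be a uniformly random string of type $\mu$.
Choose, uniformly at random, disjoint collections $Z_1,\dots,Z_k$ of $\lfloor n_m(\mu)/(2k)\rfloor=\Omega(n)$ blocks of size $m$ each.
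We call them \emph{zones}.
Assign to each zone $K+1$ uniformly random symbols, all distinct and absent from $y$.

The \emph{damage} $d_j$ is a uniformly random sequence of $m(K+1)$ positions from distinct blocks of $Z_j$.
The damages are independent given the zones.
To apply $d_j$, cut it into $K+1$ groups of size $m$, and overwrite the groups with the symbols assigned to $Z_j$.
Thus, the changed positions form $K+1$ new $m$-blocks.

For $J\subseteq[k]$, let $y^J$ be the result of applying the damages $d_j$ with $j\in J$.
The whole experiment is symmetric.
For $J\ne\emptyset$, the string $y^J$ is a uniformly random string of a plantable type.
For disjoint $A,H\subseteq[k]$, define
\[
\Gamma_{A,H}(t)=\E_{d_A}\sum_{J\subseteq A}(-1)^{|A\setminus J|}\psi_t(y^{J\cup H}),
\]
where $d_A=(d_j)_{j\in A}$.

\begin{lem}[Coherent Averaging]
\label{lem:damage}
For all $t\le T$, we have $\tn{\Gamma_{A,H}(t)}=\OO(\tau^{|A|})$.
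\end{lem}

Before proving the lemma, let us see how it completes the lower bound.

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Let $\Pi$ project onto the outputs that are $k$-collisions of $y$ in a block outside the zones.
The zones are chosen independently of the output, and they contain at most half of the $m$-blocks.
So the success probability is at most $2\tn{\Pi\psi_T(y)}^2$.
By definition,
\[
\psi_T(y)=(-1)^k\,\Gamma_{[k],\emptyset}(T)-\sum_{\emptyset\ne J\subseteq[k]}(-1)^{|J|}\,\E_{d_{[k]}}\psi_T(y^J).
\]
The projector $\Pi$ does not depend on the damages, and the outputs it selects are correct for every $y^J$.
By convexity and Lemmata~\ref{lem:plantable} and~\ref{lem:damage},
\[
\tn{\Pi\psi_T(y)}^2=\OO\bigl(\tau^{2k}+\kappa N_kf_{k-1}\bigr).
\]
Finally, $\tau^{2k}\le\tau^k\le\kappa f_{k-1}$ by~\eqref{eqn:ratio}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:damage}]
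We use induction on $|A|$.
The case $A=\emptyset$ is trivial, and otherwise $\Gamma_{A,H}(0)=0$.
Write $O_{y^{J\cup H}}=O_{y^H}\prod_{j\in J}(1+\eps_j)$, where $\eps_j=\eps_jP[d_j]$.
Expanding the product gives
\begin{equation}
\label{eqn:Gamma}
\Gamma_{A,H}(t+1)=U_tO_{y^H}\Bigl(\Gamma_{A,H}(t)+\sum_{\emptyset\ne I\subseteq A}\E_{d_I}\bigl[\eps_I\,\Gamma_{A\setminus I,H\cup I}(t)\bigr]\Bigr).
\end{equation}
Fix $I$, and let $\Gamma=\Gamma_{A\setminus I,H\cup I}(t)$ and $P=\prod_{j\in I}P[d_j]$.
Given $y$ and the zones, each position belongs to $d_j$ with probability $\OO(1/n)$.
By Fact~\ref{fact:oracle}(b) and Lemma~\ref{lem:averaging}(b),
\begin{equation}
\label{eqn:first}
\tn{\E_{d_I}[\eps_I\Gamma]}^2=\OO\bigl((p/n)^{|I|}\bigr)\tn{P\Gamma}^2.
\end{equation}

We get the same factor once more from symmetry.
For $j\in I$, let $Z_j'$ consist of the intact blocks of $Z_j$ and the $K+1$ blocks created by $d_j$.
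These are $\Omega(n)$ blocks of size $m$ in $y^{H\cup I}$.
Condition on the string $y^{H\cup I}$, on $Z'_j$ for $j\in I$, and on the zones and their assigned symbols for $j\in A\setminus I$.
These data determine $\Gamma$.
They do not change if we permute the blocks inside each $Z'_j$ together with their symbols.
Hence, under this conditioning, the created blocks form independent uniformly random $(K+1)$-subsets of the collections $Z'_j$.
By Lemma~\ref{lem:averaging}(a),
\begin{equation}
\label{eqn:second}
\tn{P\Gamma}^2=\OO\bigl((p/n)^{|I|}\bigr)\tn\Gamma^2.
\end{equation}

By~\eqref{eqn:first}, \eqref{eqn:second}, and the induction hypothesis, the term of~\eqref{eqn:Gamma} indexed by $I$ has norm $\OO\bigl((p/n)^{|I|}\tau^{|A\setminus I|}\bigr)=\OO(\tau^{|A|}/T)$.
Summing over the rounds proves the lemma.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

In this section, we prove the matching upper bounds.
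We first allow $\OO(T)$ rounds, and we only assume upper bounds on the numbers of small blocks.

\begin{prp}
\label{prp:upper}
Let $n\ge N_1\ge\dots\ge N_k\ge1$, and define $f_j$ by~\eqref{eqn:f}.
There is an algorithm with $\OO(T)$ rounds that has the following property.
Assume $x$ has no block of size above $K$, at most $N_j$ blocks of size at least $j$ for each $j<k$, and exactly $N_k$ blocks of size at least $k$.
Then the algorithm finds a $k$-collision with probability $\Omega(\min\{1,\kappa N_kf_{k-1}\})$.
\end{prp}

\subsection{Colouring}

Let $g_0=1$.
For $j\in[k]$, put
\[
g_j=\min\{1,\kappa f_{j-1}\},\qquad u_j=\frac{g_j}{g_{j-1}},\qquad\theta_j=\sqrt{\frac p{u_jn}}.
\]
Define the weights $w_j=f_j/g_j$ for $0\le j<k$, and $w_k=1$.
By~\eqref{eqn:f} and~\eqref{eqn:ratio}, we have $p/n\le u_j\le1$, and $\theta_j$ and $w_j$ lie in $(0,1]$.
Also, let
\[
\gamma_j=T^2\theta_j^2w_{j-1}=\frac{\kappa f_{j-1}}{g_j}=\max\{1,\kappa f_{j-1}\},
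\]
so that $\gamma_1\ge\dots\ge\gamma_k\ge1$.
For $j<k$, the third term of~\eqref{eqn:f} gives
\begin{equation}
\label{eqn:budget}
N_jg_j\frac{w_j^2}{\gamma_j}=\frac{N_jf_j^2}{\kappa f_{j-1}}\le p
\qquad\text{and}\qquad
N_jg_j\frac{w_j}{T^2}=\frac{N_jf_j}{T^2}\le p.
\end{equation}

The algorithm starts by colouring the positions independently, as is common for this problem~\cite{JZ23,PHD26}.
A position gets colour $j<k$ with probability $u_j/k$, and colour $k$ with probability $\beta u_k/k$, where
\[
\beta=\frac1{4K^k}\min\Bigl\{1,\frac1{N_kg_k}\Bigr\}.
\]
The remaining positions are ignored from now on.

A \emph{chain} of length $j\ge0$ is a set of $j$ positions in one block whose colours are $1,\dots,j$.
The \emph{depth} of a block is the length of its longest chain.
For a block $B$ of depth $d$, let
\[
\sigma_B=\sum_{j=1}^d\Bigl(\frac{w_j^2}{\gamma_j}+\frac{w_j}{T^2}\Bigr).
\]
The \emph{load} of $B$ is $\sigma_B$ plus $\theta_j^2$ for each of its positions, where $j$ is the colour of that position.
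Note that every block has load $\OO(1)$.

\begin{clm}
\label{clm:colouring}
With probability $\Omega(\min\{1,\kappa N_kf_{k-1}\})$, the colouring is \emph{good}: some block has depth $k$, and the total load is $\OO(p)$.
\end{clm}

\begin{proof}
A block has depth at least $j<k$ with probability at most $K^jg_j$.
A block of size at least $k$ has depth $k$ with probability between $\beta g_k/k^k$ and $K^k\beta g_k$.
So the expected number of blocks of depth $k$ is at most $1/4$.
By~\eqref{eqn:budget} and the identity $u_jn\theta_j^2=p$, the expected total load is $\OO(p)$.

For a block $B$ of size at least $k$, consider the following event: $B$ has depth $k$, no other block does, and the other blocks have total load at most four times this expectation.
By independence and Markov's inequality, its probability is at least $\beta g_k/(2k^k)$.
These $N_k$ events are disjoint, and $N_k\beta g_k=\Omega(\min\{1,\kappa N_kf_{k-1}\})$.
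\end{proof}

\subsection{Walk in One Block}

Fix the colouring and a block $B$ of depth $d$.
Each position of $B$ has a qutrit, its \emph{flag}.
We call the position \emph{idle}, \emph{active}, or \emph{stored} if its flag is $\ket0$, $\ket1$, or $\ket2$, respectively.
For a position $i$ of colour $j$, let
\[
\varphi_i=\sqrt{1-\theta_j^2}\,\ket0+\theta_j\ket1.
\]
Let $R_1$ be the tensor product, over the positions, of the reflections that fix $\varphi_i$ and $\ket2$ and negate their orthogonal complement.

The second reflection depends on a parameter $\lambda\in[0,1]$.
For a chain $C$ and a set $J$ with $C\subseteq J\subseteq B$, let $\ket{C,J}$ be the basis state in which $C$ is stored, $J\setminus C$ is active, and the rest is idle.
If $C$ has length $j\ge1$, let $C^-$ be $C$ without its position of colour $j$, and put
\[
e_{C,J}=\lambda\sqrt{w_j/w_{j-1}}\;\ket{C^-,J}-\theta_j\ket{C,J}.
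\]
The reflection $R_2(\lambda)$ negates the span of all these vectors and fixes its orthogonal complement.
One step of the walk is $V(\lambda)=R_1R_2(\lambda)$.

Let $\ket C$ be the state in which the chain $C$ is stored and every other position $i$ is in the state $\varphi_i$.
These states are orthonormal.
Define the unit vector
\[
\pi(\lambda)=\sum_C\pi_C\ket C,\qquad\text{where}\qquad
\pi_C=\lambda^{|C|}\sqrt{w_{|C|}/Z}\quad\text{and}\quad Z=\sum_C\lambda^{2|C|}w_{|C|}.
\]
The sums include the empty chain, so $1\le Z=\OO(1)$.

The vector $\pi(\lambda)$ is fixed by $R_1$.
Its amplitudes on $\ket{C^-,J}$ and $\ket{C,J}$ are $\theta_j\pi_{C^-}b_{C,J}$ and $\pi_Cb_{C,J}$, where $b_{C,J}$ is the product of the amplitudes contributed by the positions outside $C$.
As $\pi_C=\lambda\sqrt{w_j/w_{j-1}}\,\pi_{C^-}$, it is orthogonal to every $e_{C,J}$.
So it is fixed by $R_2(\lambda)$ as well.

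\begin{lem}[Adiabatic Evolution]
\label{lem:adiabatic}
Let $\zeta_0=\pi(0)$ and $\zeta_{t+1}=V(t/M)\zeta_t$ for a positive integer $M$.
Then, for all $t\le M$,
\[
\|\zeta_t-\pi(t/M)\|=\OO\bigl(T\sqrt{\sigma_B}/M\bigr).
\]
\end{lem}

The proof is the summation by parts used in discrete adiabatic theorems~\cite{CAS22}.
Instead of a spectral gap, it uses an explicit flow on the tree of chains.

\begin{proof}
Dots denote derivatives in $\lambda$.
For a chain $C$ of length $j\ge1$, let $\ket{C^*}$ be $\ket C$ with the position of colour $j$ active instead of stored.
The vector
\[
E_C=\sum_Jb_{C,J}\,e_{C,J}=\lambda\sqrt{w_j/w_{j-1}}\;\ket{C^*}-\theta_j\ket C
\]
is negated by $R_2(\lambda)$.
Hence, $(1-V)E_C=(1+R_1)E_C$.
Also, $(1+R_1)\ket{C^*}=2\theta_j\ket{C^-}$ and $(1+R_1)\ket C=2\ket C$.

Let $F_C=\sum_{C'\supseteq C}\pi_{C'}\dot\pi_{C'}$, where $C'$ ranges over chains.
Then $F_\emptyset=0$, and $\pi_C\dot\pi_C$ equals $F_C$ minus the sum of $F_{C'}$ over the chains with $(C')^-=C$.
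Define
\[
\xi(\lambda)=-\sum_{C\ne\emptyset}\frac{F_C}{2\theta_{|C|}\pi_C}E_C
=\sum_{C\ne\emptyset}\frac{F_C}2\Bigl(\frac{\ket C}{\pi_C}-\frac{\ket{C^*}}{\theta_{|C|}\pi_{C^-}}\Bigr).
\]
For $\lambda>0$, we get
\begin{equation}
\label{eqn:flow}
(1-V)\xi=(1+R_1)\xi=\sum_{C\ne\emptyset}F_C\Bigl(\frac{\ket C}{\pi_C}-\frac{\ket{C^-}}{\pi_{C^-}}\Bigr)=\dot\pi.
\end{equation}

Let us estimate $\xi$.
The polynomial $Z$ has bounded degree and bounded coefficients, and $Z\ge1$.
So a chain $C'\supseteq C$ of length $r$ contributes $w_r\lambda^{2r-1}G(\lambda)$ to $F_C$, where $G$ and $\dot G$ are $\OO(1)$.
As $2r-1\ge|C|$, the coefficients of $\xi$ extend smoothly to $\lambda=0$.
Equation~\eqref{eqn:flow} then holds at $\lambda=0$ too, because $(1+R_1)\xi$ is continuous.
Moreover,
\[
\|\xi\|,\;\|\dot\xi\|=\OO\Bigl(\sum_{1\le j\le r\le d}\Bigl(\frac{w_r}{\sqrt{w_j}}+\frac{w_r}{\theta_j\sqrt{w_{j-1}}}\Bigr)\Bigr).
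\]
The second fraction equals $Tw_r/\sqrt{\gamma_j}\le Tw_r/\sqrt{\gamma_r}$.
The first one equals $\sqrt{w_r}$ if $j=r$, and is at most $Tw_r/\sqrt{\gamma_{j+1}}\le Tw_r/\sqrt{\gamma_r}$ if $j<r$.
Similarly, $\|\ddot\pi\|=\OO(\sum_{r=1}^d\sqrt{w_r})$.
Thus, the norms of $\xi$, $\dot\xi$, and $\ddot\pi$ are all $\OO(T\sqrt{\sigma_B})$.

Now put $\tilde\zeta_t=\pi(t/M)-\xi(t/M)/M$.
By~\eqref{eqn:flow}, $V(t/M)\tilde\zeta_t=\tilde\zeta_t+\dot\pi(t/M)/M$.
By Taylor's formula, this differs from $\tilde\zeta_{t+1}$ by $\OO(T\sqrt{\sigma_B}/M^2)$.
Summing over the steps, and adding $\|\xi\|/M$ at both ends, proves the lemma.
\end{proof}

\subsection{Implementation}

We run the walk in all blocks at once.
The number of active positions is then in superposition, and so is the number of rounds they require.
We use the following result to return to a fixed number of rounds, and include its short proof.

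\begin{lem}[Belovs and Yolcu~\cite{BY23}]
\label{lem:lasvegas}
Consider an algorithm that makes controlled calls to $O_x$ and maps $\psi_0$ to $\chi_x$.
Let $L(x)$ be the sum, over the calls, of the squared norm of the part of the state on which the call acts.
For all $L,\delta>0$, there is an algorithm with $\lceil4L/\delta^2\rceil$ calls whose final state is within $\delta$ of $\chi_x$ for every $x$ with $L(x)\le L$.
\end{lem}

\begin{proof}
Let $z_x$ be the direct sum of these parts, so that $\|z_x\|^2=L(x)$.
The inner product of the states on two inputs changes only during the calls.
Hence, $1+\langle O_xz_x,O_yz_y\rangle=\langle\chi_x,\chi_y\rangle+\langle z_x,z_y\rangle$ for all $x$ and $y$.
So a unitary $U$ independent of $x$ maps $\psi_0\oplus O_xz_x$ to $\chi_x\oplus z_x$.
Alternate $O_x$ and $U$ for $r$ steps, each time using a new copy of $\psi_0$.
This maps $r^{-1/2}(\psi_0^{\oplus r}\oplus z_x)$ to $r^{-1/2}(\chi_x^{\oplus r}\oplus z_x)$.
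Omitting $z_x$ at both ends gives an error of at most $2\sqrt{L(x)/r}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:upper}]
Fix the colouring.
Next to the flag of each position $i$, keep a register that holds $x_i$ if $i$ is active or stored, and 0 otherwise.
For a fixed $x$, these registers are determined by the flags.

The reflection $R_2(\lambda)$ needs no queries.
Indeed, it preserves the set $J$ of non-idle positions of a block.
For a given $J$, it is determined by the colours in $J$, because the vectors $e_{C,J}$ only involve chains $C\subseteq J$.
So the algorithm groups the non-idle positions by their recorded symbols, and applies the corresponding reflection to the flags of each group.

To apply $R_1$, we erase the symbols of the active positions, act on the flags, and query the positions that are now active.
Reading or erasing $r$ symbols takes $\lceil r/p\rceil$ calls to $O_x$.
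More precisely, we schedule $\lceil n/p\rceil$ calls, and perform the $i$-th one only if $r>(i-1)p$.
The initial state, with each position $i$ in $\varphi_i$, is prepared in the same way.

After $t$ steps, the flags are in the tensor product of the states $\zeta_t$ of Lemma~\ref{lem:adiabatic} over all blocks.
Take $M$ to be a sufficiently large constant multiple of $T$.
In a block of depth $k$, the state $\pi(1)$ has amplitude $1/\sqrt Z=\Omega(1)$ on a chain of length $k$.
As $\sigma_B=\OO(1)$, measuring $\zeta_M$ shows a stored $k$-collision with probability $\Omega(1)$.

It remains to count the calls.
In the state $\pi(\lambda)$, a position of colour $j$ is active with probability at most $\theta_j^2$.
Both $\zeta_t$ and $R_2(t/M)\zeta_t$ are within $\OO(\sqrt{\sigma_B})$ of $\pi(t/M)$.
So the expected number of active positions in a block is always at most a constant times its load.
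If the colouring is good for $x$, the expectation of $\lceil r/p\rceil$ is $\OO(1)$ at every step, and $L(x)=\OO(T)$.
Apply Lemma~\ref{lem:lasvegas} with a small constant $\delta$.
This gives an algorithm with $\OO(T)$ rounds that succeeds with probability $\Omega(1)$ whenever the colouring is good.
Claim~\ref{clm:colouring} finishes the proof.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound on the success probability is Proposition~\ref{prp:lower}.
Let the algorithm of Proposition~\ref{prp:upper} use at most $c_0T$ rounds.
If $T\ge c_0$, run it with $\lfloor T/c_0\rfloor$ in place of $T$.
This changes $\kappa f_{k-1}$ only by a constant factor.

If $T<c_0$, then $\kappa f_{k-1}\le\kappa^k=\OO((p/n)^k)$.
Choose a uniformly random set of $\max\{p,k\}$ positions.
Output it if $p<k$; otherwise, read it in one round and look for a $k$-collision.
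Fix one $k$-collision in each block of size at least $k$, and let $X$ count those contained in the set.
Then $\E X=\Omega(N_k(p/n)^k)$.
The events counted by $X$ are pairwise negatively correlated, so $\Pr[X>0]\ge\E X/(1+\E X)$, as required.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:parallel}]
Assume first that $x$ has exactly one $k$-collision.
Let $T=\lceil(n/p)^\alpha\rceil$.
If $pT>n$, read the whole string.
Otherwise, apply Proposition~\ref{prp:upper} with $K=k$, $N_k=1$, and $N_j=n$ for $j<k$.
Here $\kappa\ge1$, so $f_{k-1}=h_{k-1}$ and $\kappa f_{k-1}\ge1$.
Thus, $\OO(T)$ rounds give constant success probability.

For a general string, we isolate a collision by random restrictions, following Ambainis~\cite{Amb07}.
Give each position an independent exponential lifetime of mean 1, and let $S_r$ be the set of positions alive at time $r$.
For $r=0,1,\dots$, run the above algorithm on $S_r$ and check its output.
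Once $|S_r|\le p$, read all of $S_r$ and stop.
By concavity, the expected number of rounds is $\OO\bigl(1+\sum_r(e^{-r}n/p)^\alpha\bigr)=\OO((n/p)^\alpha)$.

Suppose $x$ has a $k$-collision.
Deleting one position cannot take the number of $k$-collisions from at least 2 to 0.
So there is a first moment when exactly one is alive.
With probability $e^{-k}$, it survives for another unit of time, and is then the only $k$-collision of some $S_r$.
Therefore, the algorithm succeeds with constant probability.
By Markov's inequality, this remains true if we abort after $\OO((n/p)^\alpha)$ rounds.
Since the outputs are checked, a constant number of repetitions gives bounded error.
\end{proof}

\section{Summary and Future Work}

In this paper, we found the optimal probability of finding a $k$-collision as a function of the number of rounds, the number of parallel queries, and the type of the input.
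Some restrictions remain.
We assumed that the blocks have bounded size.
For unbounded blocks, we expect the numbers $N_j$ to be replaced by suitably truncated counts of $j$-collisions, but our symmetry arguments need many blocks of exactly the same size.
We also used a constant number of spare symbols, which~\cite{PHD26} avoids for sequential algorithms with constant success probability.

Our algorithm is only claimed to be query-efficient.
Its steps act on each position or each symbol separately, so it is natural to ask for an implementation whose circuit depth is close to its number of rounds.
Finally, the algorithm may keep about $pT$ symbols in memory.
It would be interesting to add space as another parameter of the trade-off.
For $k=2$, this has been done for label-symmetric algorithms~\cite{MZ26}.

{\small
\begin{thebibliography}{99}\itemsep=0pt

\bibitem{AS04}
S.~Aaronson and Y.~Shi.
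Quantum lower bounds for the collision and the element distinctness problems.
\emph{Journal of the ACM}, 51(4):595--605, 2004.

\bibitem{AT03}
D.~Aharonov and A.~Ta-Shma.
Adiabatic quantum state generation and statistical zero knowledge.
In \emph{Proc.\ of STOC}, 2003.

\bibitem{Amb07}
A.~Ambainis.
Quantum walk algorithm for element distinctness.
\emph{SIAM Journal on Computing}, 37(1):210--239, 2007.

\bibitem{AKV26}
A.~Ambainis, M.~Kokainis, and J.~Vihrovs.
Elementary proofs of quantum lower bounds for element distinctness, $k$-sum and $k$-distinctness.
arXiv:2610.32693, 2026.

\bibitem{Bel12}
A.~Belovs.
Learning-graph-based quantum algorithm for $k$-distinctness.
In \emph{Proc.\ of FOCS}, 2012.

\bibitem{Bel13}
A.~Belovs.
Quantum walks and electric networks.
arXiv:1302.3143, 2013.

\bibitem{Bel26}
A.~Belovs.
Tight quantum lower bound for $k$-distinctness.
arXiv:2604.05133, 2026.

\bibitem{BY23}
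A.~Belovs and D.~Yolcu.
One-way ticket to Las Vegas and the quantum adversary.
arXiv:2301.02003, 2023.

\bibitem{BKT18}
M.~Bun, R.~Kothari, and J.~Thaler.
The polynomial method strikes back: Tight quantum query bounds via dual polynomials.
In \emph{Proc.\ of STOC}, 2018.

\bibitem{CAS22}
P.~C.~S. Costa, D.~An, Y.~R. Sanders, Y.~Su, R.~Babbush, and D.~W. Berry.
Optimal scaling quantum linear-systems solver via discrete adiabatic theorem.
\emph{PRX Quantum}, 3:040303, 2022.

\bibitem{JMW17}
S.~Jeffery, F.~Magniez, and R.~de~Wolf.
Optimal parallel quantum query algorithms.
\emph{Algorithmica}, 79(2):509--529, 2017.

\bibitem{JZ23}
S.~Jeffery and S.~Zur.
Multidimensional quantum walks, with application to $k$-distinctness.
In \emph{Proc.\ of STOC}, 2023.

\bibitem{LZ19}
Q.~Liu and M.~Zhandry.
On finding quantum multi-collisions.
In \emph{Proc.\ of EUROCRYPT}, 2019.

\bibitem{MZ26}
F.~Magniez and S.~Zur.
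Tight time-space lower bounds for collision finding and element distinctness under label symmetry.
arXiv:2609.10808, 2026.

\bibitem{MTZ20}
N.~S. Mande, J.~Thaler, and S.~Zhu.
Improved approximate degree bounds for $k$-distinctness.
In \emph{Proc.\ of TQC}, 2020.

\bibitem{PW26}
P.~Peng and J.~Wu.
Quantum lower bounds for collision problems.
arXiv:2611.01767, 2026.

\bibitem{PHD26}
T.~Peng, S.~Hou, and X.~Dong.
Tight quantum query bounds for collision finding over arbitrary bounded types.
arXiv:2611.17804, 2026.

\bibitem{Sen26}
S.~Senge.
LAIF: Autoresearch for the rest of us. A framework for open computational problems, with its results of October and November 2026.
arXiv:2612.01141, 2026.

\bibitem{Sze04}
M.~Szegedy.
Quantum speed-up of Markov chain based algorithms.
In \emph{Proc.\ of FOCS}, 2004.

\bibitem{Zal99}
C.~Zalka.
Grover's quantum searching algorithm is optimal.
\emph{Physical Review A}, 60(4):2746--2751, 1999.

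\end{thebibliography}
}

\end{document}
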